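\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}
\newcommand\A{\mathbb{A}}
\newcommand\BB{\mathcal{B}}
\newcommand\Hb{\mathbb{H}}
\newcommand\OO{\mathcal{O}}
\newcommand\pp{\mathfrak{p}}
\newcommand\qq{\mathfrak{q}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\tb{\boldsymbol{t}}
\newcommand\mon{\mathrm{mon}}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lcm}{lcm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title{Spectral Multiplicity for Maa\ss{} Newforms Beyond Quadratic Twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Laplacian, multiplicity, Maa\ss{} newform, real quadratic order}
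\subjclass[2020]{11F12 (primary); 11F72, 11R29 (secondary).}

\begin{abstract}
Let $s$ be the number of odd primes whose square divides $q$. Humphries found Laplacian eigenvalues of multiplicity at least $2^s$ among the Maa\ss{} newforms on $\Gamma_0(q) \backslash \Hb$, and conjectured that for odd $q$, no eigenvalue above $1/4$ has larger multiplicity. We disprove this. There are infinitely many eigenvalues of multiplicity $\gg 4^s/\log s$ whenever $q$ is the square of an odd composite squarefree number, of multiplicity at least $s^{(1 - o(1))s}$ for almost every odd powerful $q$, and of multiplicity at least $q^{1/2 - o(1)}$ for infinitely many odd $q$. These come from monomial newforms, for which we show that the exponent $1/2$ is optimal and find the exact maximal order at odd square levels. We also extend Humphries' positive density theorem to twists of even conductor.
\end{abstract}

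\maketitle

\section{Introduction}

\subsection{Main Results}

For a positive integer $q$, let $\BB(q)$ be the set of Hecke-normalised Maa\ss{} newforms of weight $0$, level $q$, and principal character, and let $m(q,\lambda)$ be the number of these with Laplacian eigenvalue $\lambda$. Write $s(q)$ for the number of odd primes $p$ with $p^2 \mid q$. Extending a theorem of Str\"{o}mberg \cite{Stromberg} for $q = 9$, Humphries \cite[Theorem 1.1]{Humphries} proved that $m(q,\lambda) \geq 2^{s(q)}$ for a positive proportion of the new spectrum. He went on to conjecture that this bound is optimal \cite[Conjecture 6.1]{Humphries}:
\begin{equation}\label{conj}
m(q,\lambda) \leq 2^{s(q)} \qquad \text{for all odd $q$ and all $\lambda > 1/4$.}
\end{equation}

We show that \eqref{conj} is false. A newform is called monomial if it equals its twist by some nontrivial Dirichlet character. Let $m_{\mon}(q,\lambda) \leq m(q,\lambda)$ count the monomial newforms, and put
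\[H(q) = \max_{\lambda > 1/4} m_{\mon}(q,\lambda).\]
We will see that this maximum is attained at $\lambda = 1/4 + t^2$ for all $t$ in an infinite arithmetic progression. Thus for $H(q) > 0$, \emph{the new spectrum of $\Gamma_0(q) \backslash \Hb$ contains infinitely many eigenvalues of multiplicity at least $H(q)$}. For odd $q$, this quantity vanishes unless $q$ is powerful, meaning that $p^2 \mid q$ for every prime $p \mid q$.

\begin{theorem}\label{lowerthm}
The following bounds hold.
\begin{enumerate}
\item If $q$ is the square of an odd squarefree integer and $s(q) \geq 2$, then
\[H(q) \gg \frac{4^{s(q)}}{\log s(q)}\]
with an absolute implied constant. So \eqref{conj} fails at every such level for which $s(q)$ is sufficiently large.
\item Fix $\delta > 0$. For all odd powerful $q$ outside a set of relative density zero,
\[H(q) \geq s(q)^{(1 - \delta) s(q)},\]
and in particular \eqref{conj} fails.
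\item For every $m$, a positive proportion of primes $p$ satisfy $H(25p^2) \geq m$. So no function of $s(q)$ can replace $2^{s(q)}$ in \eqref{conj}.
\end{enumerate}
\end{theorem}

While $2^{s(q)}$ is always $q^{o(1)}$, the multiplicity can be as large as a power of the level.

\begin{theorem}\label{maxthm}
We have $H(q) \ll \sqrt{q}$ for all $q$, while
\begin{equation}\label{logloglog}
\limsup_{\substack{q \to \infty \\ q \text{ odd}}} \frac{H(q) \log q}{\sqrt{q} \log \log \log q} \geq 2e^{\gamma},
\end{equation}
where $\gamma$ is Euler's constant. At odd square levels,
\begin{equation}\label{sharp}
\limsup_{\substack{n \to \infty \\ n \text{ odd}}} \frac{H(n^2) \log n}{n} = \frac{\log (33 + 8\sqrt{17})}{17} = 0.2464\ldots.
\end{equation}
\end{theorem}

Monomial newforms have density zero at any fixed level. For multiplicities that occur with positive density, we determine the contribution of twisting at every level, including the even case left open in \cite[Section 6.1]{Humphries}. Let $e(q)$ be $0$ if $2^5 \nmid q$, $1$ if $2^5 \parallel q$ or $2^6 \parallel q$, and $2$ if $2^7 \mid q$. Define $\delta_j(q)$ by
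\[\sum_{j \geq 0} \delta_j(q) x^j = x^{e(q)} \prod_{\substack{p^3 \mid q \\ p > 2}} x \prod_{\substack{p^2 \parallel q \\ p > 2}} \frac{p + (p^2 - 2p - 1) x}{p^2 - p - 1}.\]

\begin{theorem}\label{twistthm}
Among the newforms in $\BB(q)$ with eigenvalue at most $T^2$, the proportion having exactly $2^j$ twists in $\BB(q)$, counting the trivial twist, is $\delta_j(q) + O_q(T^{-1} \log T)$. In particular, a set of newforms of density
\[\prod_{\substack{p^2 \parallel q \\ p > 2}} \left(1 - \frac{p}{p^2 - p - 1}\right)\]
has eigenvalues of multiplicity at least $2^{s(q) + e(q)}$, and the new spectrum is not simple when $32 \mid q$.
\end{theorem}

We prove no upper bound for the multiplicity of nonmonomial newforms, and \eqref{conj} remains open when $q$ is not powerful. Section \ref{conjsect} contains a corrected conjecture, as well as a proof that the multiplicities are unbounded at a \emph{fixed} level over certain totally real fields.

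\subsection{Method of Proof}

Let $D > 1$ be a fundamental discriminant and $K = \Q(\sqrt{D}) \subset \R$. We write $\OO$ for the ring of integers of $K$, $h_D$ for its narrow class number, and $\epsilon_D > 1$ for the generator of its totally positive units. For $f \geq 1$, set
\[G_f = (\OO/f\OO)^{\times} / (\Z/f\Z)^{\times}.\]
A character of $G_f$ is primitive if it does not factor through $G_{f/p}$ for any prime $p \mid f$. Our starting point is an exact formula.

\begin{theorem}\label{formulathm}
There are signs $\eta_D = \pm 1$ such that for all odd $q$ and all $t > 0$,
\[m_{\mon}\left(q,\tfrac{1}{4} + t^2\right) = \sum_{\substack{D,f \\ \lcm(D^2,Df^2) = q}} h_D \, \#\left\{\psi \in \widehat{G_f} \text{ primitive} : \eta_D \psi(\epsilon_D) \epsilon_D^{2it} = 1\right\}.\]
At most one term of this sum is nonzero.
\end{theorem}

This already gives explicit counterexamples.

\begin{proof}[Disproof of \eqref{conj}]
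Take $D = 13$ and $f = 11$, so that $q = 143^2$ and $2^{s(q)} = 4$. As $11$ is inert, $G_{11}$ is cyclic of order $12$. The unit $\epsilon_{13} = (11 + 3\sqrt{13})/2$ has order $2$ in this group. Six characters therefore send it to $-1$, and all six are primitive. Hence $H(143^2) \geq 6$. Similarly, $h_{229} = 3$ gives $H(229^2) = 3$, whereas $2^{s(229^2)} = 2$.
\end{proof}

In general, the multiplicity is large when $\epsilon_D$ generates a subgroup of large index in $G_f$. This happens when many of the numbers $p - \chi_D(p)$ with $p \mid f$ share small prime factors, where $\chi_D$ is the Kronecker symbol. For typical $q$, almost any small $D$ will do. To treat \emph{every} level in Theorem \ref{lowerthm}(1), we choose $D$ at random among the divisors of $q$ with ten prime factors, and use quadratic reciprocity to control $\chi_D$ on average. For Theorem \ref{maxthm}, we take $f$ from a Lucas sequence, so that the order of $\epsilon_D$ is as small as possible.

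\subsection{Earlier Work}

The closest result is \cite{Humphries}, whose numbering we take from the arXiv version. Monomial newforms, which go back to Maa\ss{} \cite{Maass}, appear there only as an error term. The last assertion of \cite[Lemma 4.2]{Humphries} would confine them to the levels $D^2$, but it is incorrect: a primitive character of $G_f$ has conductor $f\OO$ and yet is trivial on $(\Z/f\Z)^{\times}$. This does not affect the lower bound $2^{s(q)}$, and the example $q = 229^2$ is independent of this point.

That class group characters produce many forms with a common archimedean component is familiar in weight one; see \cite{Duke}. Forcing a large class number by means of a small unit is classical \cite{MW}, and has an analogue in quantum cat maps of short period \cite{FND}. The count of shared prime factors in Theorem \ref{lowerthm}(2) is modelled on the study of Carmichael's function \cite{EPS}. The local facts behind Theorem \ref{twistthm} are known; see \cite[Theorem 7]{AL}, \cite[Theorem 4.4]{ALi}, \cite[Section 2.4]{Roberts}, and \cite{BLS}. That theorem simply combines them with the Weyl law.

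\section{Some Background on Automorphic Representations}

\subsection{Twists and Automorphic Induction}

We identify newforms with the cuspidal automorphic representations that they generate, and write $c(\cdot)$ for a local conductor exponent.

\begin{lemma}[{\cite[Proposition 3.4]{Tunnell}, \cite[Lemma 1.4]{BLS}}]\label{twistlemma}
Let $\pi$ be a generic irreducible admissible representation of $\GL_2(\Q_p)$ with trivial central character, and let $\chi$ be a character of $\Q_p^{\times}$. Then $c(\pi \otimes \chi) \leq \max\{c(\pi), 2c(\chi)\}$, with equality if $c(\pi) \neq 2c(\chi)$.
\end{lemma}

\begin{lemma}[{\cite[\S 12]{JL}, \cite[Proposition 6.5]{LL}}]\label{inductionlemma}
Let $E/F$ be a quadratic extension of number fields with nontrivial automorphism $\sigma$, discriminant $\mathfrak{d}$, and quadratic character $\omega$. Automorphic induction $\xi \mapsto \pi(\xi)$ is a bijection from the pairs $\{\xi,\xi^{\sigma}\}$ of Hecke characters of $E$ with $\xi \neq \xi^{\sigma}$ to the cuspidal representations $\pi$ of $\GL_2(\A_F)$ with $\pi \otimes \omega \cong \pi$. The central character of $\pi(\xi)$ is $\omega \cdot \xi|_{\A_F^{\times}}$, and its conductor is $\mathfrak{d} N_{E/F}(\cond \xi)$. At a place that splits as $w,w'$, its component is $\xi_w \boxplus \xi_{w'}$. At a nonsplit real place, its component has positive weight.
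\end{lemma}

\subsection{Real Quadratic Orders}

The class number formula and a bound of Ramar\'{e} \cite{Ramare} give
\begin{equation}\label{cnf}
h_D \log \epsilon_D = \sqrt{D} L(1,\chi_D), \qquad L(1,\chi_D) \leq \tfrac{1}{2} \log D.
\end{equation}
The group $G_f$ is the product of the groups $G_{p^j}$ with $p^j \parallel f$, and $|G_{p^j}| = p^{j - 1} (p - \chi_D(p))$. The number $\varphi^{\ast}(f)$ of primitive characters of $G_f$ is multiplicative, with $\varphi^{\ast}(p^j) = |G_{p^j}| - |G_{p^{j - 1}}|$. For odd $f$, it follows that
\begin{equation}\label{phibounds}
\prod_{p \mid f} \left(1 - \frac{2}{p}\right) \leq \frac{\varphi^{\ast}(f)}{f} \leq 1, \qquad \frac{\varphi^{\ast}(f)}{|G_f|} \geq \prod_{p \mid f} \left(1 - \frac{1}{p - 1}\right).
\end{equation}

Let $k(f)$ be the order of $\epsilon_D$ in $G_f$. An element $x \in \OO$ lies in $\Z + f\OO$ precisely when $x - x^{\sigma} \in f\sqrt{D}\,\Z$. Hence
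\begin{equation}\label{ordercrit}
k(f) \mid a \quad \Longleftrightarrow \quad \epsilon_D^a - \epsilon_D^{-a} \in f \sqrt{D}\,\Z,
\end{equation}
and in particular
\begin{equation}\label{orderlower}
k(f) \log \epsilon_D \geq \log (f\sqrt{D}).
\end{equation}

\section{Counting Monomial Newforms}

Let $\omega_D$ be the id\`{e}lic lift of $\chi_D$. We denote by $\Theta_D(q)$ the finite set of characters $\theta$ of $\widehat{\OO}^{\times}$ that agree with $\omega_D$ on $\widehat{\Z}^{\times}$ and satisfy $D \, N(\cond \theta) = q$. It is empty unless $D \mid q$.

\begin{proposition}\label{generalprop}
For all $q \geq 1$ and $t > 0$,
\[m_{\mon}\left(q,\tfrac{1}{4} + t^2\right) = \sum_D h_D \, \#\left\{\theta \in \Theta_D(q) : \theta(\epsilon_D) \epsilon_D^{2it} = 1\right\},\]
and at most one term is nonzero. In particular, $\BB(q)$ contains $O_q(T)$ monomial newforms with eigenvalue at most $T^2$, for $T \geq 1$.
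\end{proposition}

\begin{proof}
By Lemma \ref{inductionlemma}, a monomial newform of weight $0$ and principal character is of the form $\pi(\xi)$, where $\xi$ is a Hecke character of a real quadratic field $K$ with $\xi|_{\A_{\Q}^{\times}} = \omega_D$. Put $U = \widehat{\OO}^{\times} \times \R_{>0}^2$. Since $\A_{\Q}^{\times} = \Q^{\times} (\widehat{\Z}^{\times} \times \R_{>0})$, the condition on $\xi$ depends only on $\xi|_U$. It says that
\begin{equation}\label{restriction}
\xi(x,x_1,x_2) = \theta(x) (x_1/x_2)^{it}
\end{equation}
for some $t \in \R$ and some $\theta$ that agrees with $\omega_D$ on $\widehat{\Z}^{\times}$. The eigenvalue of $\pi(\xi)$ is then $1/4 + t^2$, and its level is $q$ exactly when $\theta \in \Theta_D(q)$. Conjugation by $\sigma$ changes the sign of $t$. So the characters $\xi$ with a given $t > 0$ induce cuspidal representations, and each newform from $K$ with eigenvalue $1/4 + t^2$ arises exactly once.

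Now $K^{\times} \cap U = \epsilon_D^{\Z}$, and $\A_K^{\times} / K^{\times} U$ is the narrow class group. The character \eqref{restriction} therefore extends to a Hecke character if and only if $\theta(\epsilon_D) \epsilon_D^{2it} = 1$, in which case it does so in $h_D$ ways.

As $\theta$ has finite order, this condition forces $t \log \epsilon_D \in \pi\Q$. If two fields contributed for the same $t$, a positive power of $\epsilon_D$ would lie in both, and hence in $\Q$, which is absurd. Finally, each $\theta$ allows only $O_q(T)$ values of $t \in [0,T]$.
\end{proof}

Each term in this formula is periodic in $t$ with period $\pi / \log \epsilon_D$. This proves the assertion about arithmetic progressions made in the introduction.

\begin{lemma}\label{conductorlemma}
A character $\psi$ of $\widehat{\OO}^{\times}$ that is trivial on $\widehat{\Z}^{\times}$ has conductor $f\OO$ for some positive integer $f$, and is then a primitive character of $G_f$.
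\end{lemma}

\begin{proof}
We have $\psi^{\sigma} = \psi^{-1}$, so the conductor is stable under $\sigma$. It remains to show that its exponent is even at a ramified prime $\pp \mid p$. As $\OO/\pp = \Z/p\Z$ and $\pp^2 = p\OO$, we have $1 + \pp^{2j} \subset \Z_p^{\times} (1 + \pp^{2j + 1})$ locally, where the left-hand side means $\OO_{\pp}^{\times}$ if $j = 0$. So the exponent cannot be $2j + 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formulathm}]
Only odd $D$ occur. Define
\[\theta_0(x) = \prod_{p \mid D} \left(\frac{x \bmod \pp}{p}\right), \qquad \eta_D = \theta_0(\epsilon_D),\]
where $\pp$ is the prime above $p$. This character agrees with $\omega_D$ on $\widehat{\Z}^{\times}$. By Lemma \ref{conductorlemma}, the characters with this property are exactly the products $\theta_0 \psi$, with $\psi$ a primitive character of some $G_f$.

Suppose that $p^j \parallel f$, allowing $j = 0$. If $p \nmid D$, the exponent of $p$ in $D \, N(\cond \theta_0 \psi)$ is $2j$. If $p \mid D$, then $\theta_0$ and $\psi$ have the unequal conductor exponents $1$ and $2j$ at $\pp$, so the exponent is $1 + \max\{1,2j\}$. Thus $D \, N(\cond \theta_0 \psi) = \lcm(D^2,Df^2)$. Since $D$ and this number determine $f$, the theorem follows from Proposition \ref{generalprop}.
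\end{proof}

The value $\psi(\epsilon_D)$ is a $k(f)$-th root of unity, and $\epsilon_D^{2it}$ takes every value on the unit circle. The pigeonhole principle therefore gives, for odd $D$ and $f$,
\begin{equation}\label{keylower}
H\left(\lcm(D^2,Df^2)\right) \geq \frac{h_D \, \varphi^{\ast}(f)}{k(f)}.
\end{equation}

\section{Proof of Theorem \ref{lowerthm}}

\subsection{Squares of Squarefree Integers}

Let $q = n^2$, with $n$ odd and squarefree, and let $s = s(q) \geq 2$. Call a divisor $D > 1$ of $n$ admissible if $D \equiv 1 \pmod{4}$. For such $D$, put $f = n/D$ and $g_p = \gcd(p - \chi_D(p),12)$. The order $k(f)$ divides the least common multiple of the numbers $p - \chi_D(p)$ with $p \mid f$, and so it divides $12 \prod_{p \mid f} (p - \chi_D(p))/g_p$. By \eqref{keylower}, \eqref{phibounds}, and Mertens' theorem,
\begin{equation}\label{gpbound}
H(q) \gg \frac{1}{\log s} \prod_{p \mid f} g_p.
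\end{equation}

Let $A$ and $B$ be the sets of primes dividing $n$ that are congruent to $1$ and to $11$ modulo $12$ respectively, and let $M = |A| + |B|$. For $p \mid f$, we have
\[g_p = \sqrt{24} \cdot 6^{\chi_D(p)/2} \quad (p \in A), \qquad g_p = \sqrt{24} \cdot 6^{-\chi_D(p)/2} \quad (p \in B),\]
while $g_p \in \{4,6\}$ if $p \equiv \pm 5 \pmod{12}$. So if $D$ has at most ten prime factors, then
\begin{equation}\label{Sbound}
\prod_{p \mid f} g_p \gg 4^s \left(\tfrac{3}{2}\right)^{M/2} 6^{S(D)/2}, \qquad S(D) = \sum_{p \in A} \chi_D(p) - \sum_{p \in B} \chi_D(p).
\end{equation}

\begin{lemma}\label{tournamentlemma}
There is an admissible $D$ with at most ten prime factors for which $S(D) \geq -M/5 - O(1)$, the implied constant being absolute.
\end{lemma}

\begin{proof}
Let $C$ be one of the sets $A$ and $B$, and suppose that $N = |C| \geq 10$. Let $D$ be the product of a uniformly random subset of $C$ of size ten; it is admissible. Ten independent samples from $C$ are distinct with probability at least $1 - 45/N$. So for every odd prime $p$,
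\[\mathbb{E} \, \chi_D(p) = x_p^{10} + O(1/N), \qquad x_p = \frac{1}{N} \sum_{c \in C} \left(\frac{c}{p}\right).\]

First take $C = B$. Quadratic reciprocity gives $(\frac{c}{p}) = -(\frac{p}{c})$ for all $c,p \in B$. For any $V \subset B$, the terms with $c,p \in V$ therefore cancel in $\sum_{p \in V} x_p$, so that
\[\Bigl|\sum_{p \in V} x_p\Bigr| \leq \frac{|V| (N - |V|)}{N}.\]
For $0 < u \leq 1$, apply this to the sets on which $x_p \geq u$ and $x_p \leq -u$. Each has size at most $(1 - u)N$. Hence
\[\sum_{p \in B} x_p^{10} \leq \int_0^1 10u^9 \cdot 2(1 - u)N \, du = \frac{2N}{11}.\]
As $x_p^{10} \geq 0$ for $p \in A$, we obtain $\mathbb{E} \, S(D) \geq -2M/11 - O(M/N)$. This is at least $-M/5$ once $|B| \geq N_0$, for a suitable absolute constant $N_0 \geq 10$.

If $|B| < N_0 \leq |A|$, take $C = A$; then $\mathbb{E} \, S(D) \geq -O(1)$. If both sets have fewer than $N_0$ elements, any admissible $D$ with at most two prime factors will do, and one exists because $s \geq 2$.
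\end{proof}

Since $6^{1/5} < 3/2$, part (1) follows from \eqref{gpbound}, \eqref{Sbound}, and Lemma \ref{tournamentlemma}.

\subsection{Almost All Powerful Levels}

Write $q = a^2 b^3$, with $a$ and $b$ odd and $b$ squarefree. There are $\asymp \sqrt{X}$ such $q \leq X$, of which $O(\sqrt{X/Y})$ have $b > Y$. We may therefore fix $b$ and let $a \leq x$ vary. The sum of the reciprocals of the primes $p_0 \equiv b \pmod{4}$ diverges. So all but an arbitrarily small proportion of the integers $a$ are exactly divisible by a member of a fixed finite set of such primes not dividing $b$. We may thus also fix $p_0$ and assume that $p_0 \parallel a$. Implied constants may depend on $b$ and $p_0$.

Put $D = bp_0$ and $f = ab/p_0$, so that $q = \lcm(D^2,Df^2)$. Let $z = \log \log x$, and define
\[w(p) = \sum_{\substack{\ell \leq z, \ \ell \nmid 2D \\ \ell \mid p - \chi_D(p)}} \log \ell \quad (p \nmid 2D), \qquad g(a) = \sum_{\substack{p \mid a \\ p \nmid 2D}} w(p),\]
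where $\ell$ runs over primes. If $\ell$ divides $r \geq 1$ of the orders $|G_{p^j}|$ with $p^j \parallel f$, then $\ell^{r - 1}$ divides the ratio of their product to their least common multiple, and hence divides $|G_f|/k(f)$. Together with \eqref{keylower} and \eqref{phibounds}, this gives
\begin{equation}\label{gbound}
\log H(q) \geq g(a) - \sum_{\ell \leq z} \log \ell - O(\log z) = g(a) - O(z).
\end{equation}

The sum of $1/p$ over the primes $p \leq x$ in a reduced residue class modulo $d$ is $z/\varphi(d) + O(1)$, uniformly in $d$ and the class \cite{Pomerance}. For $d$ coprime to $2D$, the primes $p \nmid dD$ with $d \mid p - \chi_D(p)$ occupy $\varphi(D)$ reduced classes modulo $dD$. Their reciprocals up to $x$ thus sum to $z/\varphi(d) + O(1)$. It follows that
\begin{align*}
\sum_{p \leq x} \frac{w(p)}{p} & = \sum_{\substack{\ell \leq z \\ \ell \nmid 2D}} \left(\frac{z}{\ell - 1} + O(1)\right) \log \ell = z \log z + O(z), \\
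\sum_{p \leq x} \frac{w(p)^2}{p} & \ll \sum_{\ell_1,\ell_2 \leq z} \left(\frac{z}{\varphi(\lcm(\ell_1,\ell_2))} + 1\right) \log \ell_1 \log \ell_2 \ll z^2.
\end{align*}
By the Tur\'{a}n--Kubilius inequality, $g(a) \sim z \log z$ for all but $o(x)$ integers $a \leq x$. By the Hardy--Ramanujan theorem, $s(q) \sim z$ for all but $o(x)$ of them. Part (2) now follows from \eqref{gbound}.

\subsection{Levels with Two Prime Factors}

Take $D = 5$, and let $p > \max\{5,m + 1\}$ split completely in the normal closure of $K(e^{2\pi i/m}, \epsilon_5^{1/m})$. Such primes have positive density by Chebotarev's theorem. Then $m$ divides $p - 1 = |G_p|$, and $\epsilon_5$ is an $m$-th power in $G_p$, so that $k(p) \leq (p - 1)/m$. By \eqref{keylower},
\[H(25p^2) \geq \frac{m(p - 2)}{p - 1} > m - 1.\]
This proves part (3). \qed

\section{Proof of Theorem \ref{maxthm}}

We abbreviate $\epsilon_D$ to $\epsilon$.

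\subsection{The General Upper Bound}

Fix $D \mid q$, and let $f$ be the largest integer for which $\Delta = Df^2$ divides $q$. Every $\theta \in \Theta_D(q)$ satisfies $\theta^{\sigma} = \theta^{-1}$, so its conductor is the unique $\sigma$-stable ideal of norm $q/D$. By Lemma \ref{conductorlemma}, the quotient of two elements of $\Theta_D(q)$ is then a character of $G_f$. At most $|G_f|/k(f)$ characters of $G_f$ take a given value at $\epsilon$. By \eqref{cnf}, the term of Proposition \ref{generalprop} indexed by $D$ is thus at most
\begin{equation}\label{keyupper}
\frac{h_D |G_f|}{k(f)} = \frac{\sqrt{\Delta}}{k(f) \log \epsilon} L(1,\chi_D) \prod_{p \mid f} \left(1 - \frac{\chi_D(p)}{p}\right).
\end{equation}
The last two factors form $L(1,\chi)$ for a nonprincipal character $\chi$ modulo $\Delta$, which is $O(\log \Delta)$. By \eqref{orderlower}, the denominator is at least $\frac{1}{2} \log \Delta$. Hence $H(q) \ll \sqrt{q}$.

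\subsection{The Lower Bounds}

\begin{lemma}\label{lucaslemma}
Let $a \geq 1$, let $\ell > D + 1$ be prime, and put $f = (\epsilon^{a\ell} - \epsilon^{-a\ell})/(\epsilon^a - \epsilon^{-a})$. Then $f$ is a positive integer coprime to $2D$, $k(f)$ divides $a\ell$, and
\[\log f = a(\ell - 1) \log \epsilon + O(1), \qquad \frac{\varphi^{\ast}(f)}{f} = 1 + O\left(\frac{\log (a \ell \log \epsilon)}{\ell}\right).\]
\end{lemma}

\begin{proof}
We have $f = \epsilon^{-a(\ell - 1)} \Phi_{\ell}(\epsilon^{2a})$, where $\Phi_{\ell}$ is the cyclotomic polynomial. This is an algebraic integer fixed by $\sigma$, and it has the stated size. By \eqref{ordercrit}, $k(f) \mid a\ell$.

If $p \neq \ell$ divides $f$, then $\epsilon^{2a}$ has order $\ell$ modulo a prime above $p$, so that $p \equiv \pm 1 \pmod{\ell}$. In particular, every prime factor of $f$ exceeds $D$. There are $O(a \ell \log \epsilon)$ such factors, so their reciprocals sum to $O(\ell^{-1} \log (a \ell \log \epsilon))$. Now apply \eqref{phibounds}.
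\end{proof}

For the lower bound in \eqref{sharp}, take $D = 17$, for which $h_D = 1$ and $\epsilon = 33 + 8\sqrt{17}$. Let $a = 1$ and $n = 17f$, and let $\ell \to \infty$. Then $\log n \sim \ell \log \epsilon$, and \eqref{keylower} gives
\[H(n^2) \geq (1 + o(1)) \frac{f}{\ell} = (1 + o(1)) \frac{\log \epsilon}{17} \cdot \frac{n}{\log n}.\]

For \eqref{logloglog}, we use Joshi's theorem \cite{Joshi} that there are infinitely many primes $D \equiv 1 \pmod{4}$ with $L(1,\chi_D) \geq (e^{\gamma} + o(1)) \log \log D$. For such $D$, apply Lemma \ref{lucaslemma} with $a = D$ and $D + 1 < \ell < 2D + 2$, and set $q = D^3 f^2$. As $\log \epsilon \ll D$ by \eqref{cnf}, we have
\[\varphi^{\ast}(f) \sim f, \qquad \log q \sim 2D\ell \log \epsilon, \qquad \log \log \log q \sim \log \log D.\]
Since $|G_D| = D$, we also have $k(Df) \mid D\ell$ and $\varphi^{\ast}(Df) = (D - 1) \varphi^{\ast}(f)$. Applying \eqref{keylower} with $Df$ in place of $f$ yields
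\[H(q) \geq (1 + o(1)) \frac{h_D f}{\ell} = (2 + o(1)) L(1,\chi_D) \frac{\sqrt{q}}{\log q},\]
which proves \eqref{logloglog}.

\subsection{The Upper Bound at Square Levels}

Let $n$ be odd. The equation $n^2 = \lcm(D^2,Df^2)$ holds precisely when $n = Df$ with $\gcd(D,f) = 1$. Let $\mu$ be the corresponding term in Theorem \ref{formulathm}, for any $t > 0$. We will show that, uniformly in $D$ and $t$,
\begin{equation}\label{squareupper}
\mu \leq \left(\frac{L(1,\chi_D)}{\sqrt{D}} + o(1)\right) \frac{n}{\log n}.
\end{equation}
Write $k = k(f)$ and $y = (\log \log n)^3$. By \eqref{keyupper}, \eqref{cnf}, and \eqref{orderlower},
\[\mu \ll \frac{\log D}{\sqrt{D}} \cdot \frac{n \log \log n}{k \log \epsilon}, \qquad k \log \epsilon \geq \tfrac{1}{2} \log n.\]
This is $o(n/\log n)$ if $D > y$ or $k > (\log n)^2$. So assume that $D \leq y$ and $k \leq (\log n)^2$; then $\log \epsilon \ll y$.

Factor $f = f_1 f_2$, where the prime factors of $f_1$ are at most $y$ and those of $f_2$ exceed $y$. We first show that $f_1$ is small. Suppose that $p^j \parallel f_1$, let $\pp$ lie above $p$, and put $\beta = \epsilon^{2|G_p|}$. By \eqref{ordercrit}, $\beta \equiv 1 \pmod{p}$ and $\beta^k \equiv 1 \pmod{p^j}$. As $p$ is odd and unramified, $v_{\pp}(\beta^k - 1) = v_{\pp}(\beta - 1) + v_p(k)$. Hence
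\[p^j \leq k \, |N_{K/\Q}(\beta - 1)| \leq k \beta \leq k \epsilon^{2(y + 1)}.\]
It follows that $\log f_1 \ll y^3$, so that $\log f_2 \sim \log n$.

The order $k(f_2)$ divides $k$, and it is the least common multiple of the orders $k(p^j)$ with $p^j \parallel f_2$. For each prime dividing $k(f_2)$, select one such $p^j$ for which $k(p^j)$ contains the full power of that prime. Let $f_3$ be the product of the distinct prime powers selected. Then $k(f_3) = k(f_2)$, and $f_3$ has $O(\log \log n)$ prime factors, all exceeding $y$. Consequently,
\[|G_{f_3}| \leq (1 + o(1)) f_3, \qquad k(f_3) \log \epsilon \geq \log f_2 \sim \log n.\]

A primitive character of $G_f = G_{f/f_3} \times G_{f_3}$ has $\varphi^{\ast}(f/f_3) \leq f/f_3$ possible first components. Once this component and the value at $\epsilon$ are prescribed, at most $|G_{f_3}|/k(f_3)$ second components remain. So
\[\mu \leq (1 + o(1)) \frac{h_D f \log \epsilon}{\log n},\]
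which gives \eqref{squareupper} by \eqref{cnf}.

It remains to maximise $\kappa_D = L(1,\chi_D)/\sqrt{D} = D^{-1} h_D \log \epsilon$ over odd $D$. For $D \geq 81$, \eqref{cnf} gives $\kappa_D < 0.245$. The other values, rounded to three places, are as follows.
\[\begin{array}{c|cccccccc}
D & 5 & 13 & 17 & 21 & 29 & 33 & 37 & 41 \\ \hline
h_D & 1 & 1 & 1 & 2 & 1 & 2 & 1 & 1 \\
\epsilon + \epsilon^{-1} & 3 & 11 & 66 & 5 & 27 & 46 & 146 & 4098 \\
\kappa_D & .192 & .184 & .246 & .149 & .114 & .232 & .135 & .203
\end{array}\]
\[\begin{array}{c|ccccccc}
D & 53 & 57 & 61 & 65 & 69 & 73 & 77 \\ \hline
h_D & 1 & 2 & 1 & 2 & 2 & 1 & 2 \\
\epsilon + \epsilon^{-1} & 51 & 302 & 1523 & 258 & 25 & 4562498 & 9 \\
\kappa_D & .074 & .200 & .120 & .171 & .093 & .210 & .057
\end{array}\]
The maximum occurs at $D = 17$, and \eqref{sharp} follows. \qed

\section{Weyl Laws for Twists of Newforms}

Selberg's Weyl law \cite[Section 11.1]{Iwaniec} and the decomposition into newforms and oldforms show that $\BB(q)$ contains
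\begin{equation}\label{Weyl}
\frac{\nu(q)}{12} T^2 + O_q(T \log T)
\end{equation}
forms with eigenvalue at most $T^2$; see also \cite{Risager}. Here $\nu$ is multiplicative, with
\[\nu(p) = p - 1, \qquad \nu(p^2) = p^2 - p - 1, \qquad \nu(p^j) = p^{j - 3} (p - 1)^2 (p + 1) \quad (j \geq 3).\]

\begin{proof}[Proof of Theorem \ref{twistthm}]
Call a set of newforms negligible if it has $O_q(T \log T)$ members with eigenvalue at most $T^2$. The monomial newforms are negligible by Proposition \ref{generalprop}. A twist of $u \in \BB(q)$ has principal character only if the twisting character is real. Let $W_p(u)$ be the set of real primitive characters of $p$-power conductor, including the trivial one, that preserve the level of $u$. Such a character affects the level only at $p$. A nonmonomial $u$ therefore has exactly $\prod_p |W_p(u)|$ twists in $\BB(q)$, all with the same eigenvalue as $u$.

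Let $p$ be odd. The only nontrivial candidate is the Legendre symbol, which has conductor exponent $1$. By Lemma \ref{twistlemma}, $|W_p(u)| = 1$ if $p^2 \nmid q$, and $|W_p(u)| = 2$ if $p^3 \mid q$. Now let $S$ be a set of odd primes with $p^2 \parallel q$. By the same lemma, twisting by the product of the Legendre symbols for $p \in S$ gives a bijection
\[\left\{u \in \BB(q) : |W_p(u)| = 1 \text{ for all } p \in S\right\} \longrightarrow \bigsqcup_{(i_p) \in \{1,2\}^S} \BB\Bigl(q \prod_{p \in S} p^{-i_p}\Bigr).\]
By \eqref{Weyl}, the left-hand side has density $\prod_{p \in S} p/(p^2 - p - 1)$, with error $O_q(T^{-1} \log T)$. Inclusion--exclusion then gives the factors at odd primes in the definition of $\delta_j(q)$.

It remains to show that $|W_2(u)| = 2^{e(q)}$ outside a negligible set. Write $q = 2^a r$ with $r$ odd. The characters $\chi_{-4}$ and $\chi_{\pm 8}$ have conductor exponents $2$ and $3$, so Lemma \ref{twistlemma} settles every case except $a \in \{4,6\}$. For these, note that $\nu(2^i)$ equals $1,1,1,3,6,12,24$ for $0 \leq i \leq 6$.

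If $a = 4$, then $\chi_{\pm 8} \notin W_2(u)$. Twisting by $\chi_{-4}$ injects $\bigsqcup_{i \leq 3} \BB(2^i r)$ into $\BB(q)$. As $1 + 1 + 1 + 3 = 6$, the complement of the image is negligible by \eqref{Weyl}. On the image, $W_2(u) = \{1\}$.

If $a = 6$, then $\chi_{-4} \in W_2(u)$. Twisting by $\chi_8$ injects $\bigsqcup_{i \leq 5} \BB(2^i r)$ into $\BB(q)$, again with negligible complement. For $u$ in the image, $u \otimes \chi_8$ has conductor exponent at most $5$ at $2$. By Lemma \ref{twistlemma}, so does $u \otimes \chi_{-8} = (u \otimes \chi_8) \otimes \chi_{-4}$. Thus $W_2(u) = \{1,\chi_{-4}\}$.
\end{proof}

\section{Consequences and Conjectures}\label{conjsect}

\subsection{Spectral Multiplicity}

We know of no source of multiplicity other than the two studied here, which suggests the following replacement for \eqref{conj}.

\begin{conjecture}
Two newforms in $\BB(q)$ with the same eigenvalue $\lambda > 1/4$ are either twists of one another or both monomial.
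\end{conjecture}

For odd $q$, this would imply that $\max_{\lambda > 1/4} m(q,\lambda) = \max\{2^{s(q)}, H(q)\}$, so that Theorem \ref{maxthm} would describe the full new spectrum above $1/4$. We cannot prove it. The case $q = 1$ is the simplicity of the cuspidal spectrum of the modular surface, and there the known bound for the multiplicity is $O(\sqrt{\lambda}/\log \lambda)$; see \cite[\S 4]{Sarnak}.

\subsection{Distinguishing Newforms}

Monomial newforms also refute \cite[Conjectures 6.4 and 6.8]{Humphries}. The first predicts that newforms of level $25$ with eigenvalues above $1/4$ are determined by their Hecke eigenvalue at $2$. But infinitely many of them are induced from $\Q(\sqrt{5})$, where $2$ is inert, and for these the Hecke eigenvalue is $0$.

The second makes the same prediction for holomorphic newforms of level $59^2$ and any sufficiently large even weight. The field $\Q(\sqrt{-59})$ has class number $3$, and $2$ is inert in it. In each even weight, the quadratic character modulo $\sqrt{-59}$ extends to three Hecke characters of the required infinity type. These induce three distinct newforms of level $59^2$ and principal character, all with Hecke eigenvalue $0$ at $2$.

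\subsection{Unbounded Multiplicity at a Fixed Level}

Let $F$ be a totally real field and $\qq$ an ideal of its ring of integers. We write $m_F(\qq,\lambda)$ for the number of cuspidal representations of $\GL_2(\A_F)$ with trivial central character, conductor $\qq$, and weight $0$ principal series components at infinity whose parameters satisfy $\sum_v (1/4 + t_v^2) = \lambda$. This is the multiplicity of $\lambda$ in the new cuspidal spectrum of the Laplace--Beltrami operator on the Hilbert modular variety of level $\qq$. Unlike in \cite{Humphries}, the individual parameters $t_v$ are not prescribed.

\begin{theorem}
Let $E/\Q$ be a totally real Galois extension whose group $G$ is cyclic of order $4$ or quaternion of order $8$, and let $F$ be the fixed field of the unique involution $\sigma \in G$. Then there is an ideal $\qq$ for which $m_F(\qq,\lambda)$ is unbounded. In the quaternion case, $m_F(\qq,\lambda) \gg \lambda$ along a sequence $\lambda \to \infty$.
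\end{theorem}

For example, one may take $F = \Q(\sqrt{5})$ and $E = \Q(\cos (\pi/10))$.

\begin{proof}
The quadratic character $\omega$ of $E/F$ is $G$-invariant and trivial at infinity. Extend it to a unitary Hecke character $\xi$ of $E$. Define $\tb = (t_w)$, indexed by the real places of $E$, by $\xi_w(x) = x^{it_w}$ for $x > 0$. Then $\sigma \tb = -\tb$. We may assume that $\tb \neq 0$. Indeed, the positive reals at a place $w$ have nontrivial image in $\A_E^{\times} / E^{\times} \A_F^{\times}$, so we may multiply $\xi$ by a character of this quotient with $t_w \neq 0$.

The ring $R = \Z[G]/(1 + \sigma)$ is $\Z[i]$ or the ring of Lipschitz quaternions, and it acts on the $(-1)$-eigenspace of $\sigma$. Since $G$ acts by isometries, the adjoint of $\alpha \in R$ is $\overline{\alpha}$. Hence $\|\alpha \tb\|^2 = \alpha \overline{\alpha} \|\tb\|^2$.

Let $\alpha$ have odd norm $N$, and choose a lift $\sum_g a_g g \in \Z[G]$. Then $\sum_g a_g$ is odd, so $\xi_{\alpha} = \prod_g (g\xi)^{a_g}$ restricts to $\omega$, and its parameter is $\alpha \tb \neq 0$. By Lemma \ref{inductionlemma}, $\pi(\xi_{\alpha})$ is cuspidal, of weight $0$ and trivial central character, with
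\[\lambda = \tfrac{1}{4} [F : \Q] + \tfrac{1}{2} N \|\tb\|^2.\]
Its conductor divides an ideal independent of $\alpha$, and $\pi(\xi_{\alpha}) \cong \pi(\xi_{\alpha'})$ only if $\alpha' = \pm \alpha$. There are $4(j + 1)$ Gaussian integers of norm $5^j$, and at least $8N$ Lipschitz quaternions of odd norm $N$. The pigeonhole principle, applied to the finitely many conductors, completes the proof.
\end{proof}

\end{document}
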